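# On the Discriminative Power of Stable Social Choice Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability is a choice consistency condition that escapes Arrow's impossibility theorem at the cost of selecting several alternatives. This cost is known for rules that depend only on the majority relation. We study it for general social choice functions, with $m$ alternatives and uniformly random preferences. *(i)* We prove an Arrow-type theorem for stability: if a neutral and stable function selects at most $K$ alternatives with probability at least $1/K$, and $m\ge K^{CK}$, then some voter has power at least $cK^{-17}$, however many voters there are. *(ii)* We show that every anonymous, neutral, monotonic, and stable function selects at least $c\ln m$ alternatives in almost all profiles of a large electorate. *(iii)* We show that the bipartisan set selects at most $C\ln m$. Up to a constant factor, the bipartisan set is therefore the most discriminating of all these functions, including those that use the entire preference profile.

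## 1 Introduction

How many winners must a society accept if its choices are to be consistent across feasible sets without being controlled by an individual? When consistency means transitive rationalizability, Arrow's theorem leaves no satisfactory option (Arrow, 1951). Brandt and Harrenstein (2011) proposed the weaker condition of *stability* and observed that attractive rules satisfy it, among them the top cycle, the minimal covering set, and the bipartisan set. The rule that selects every alternative satisfies it too. The value of this escape route thus depends on how small the choice sets of a stable rule can be.

For tournament solutions, which see only the majority relation, the answer is known. In uniformly random tournaments, the minimal covering set almost always contains every alternative (Scott and Fey, 2012), while the bipartisan set contains half of them on average (Fisher and Reeves, 1995). Brandt, Brill, Seedig, and Suksompong (2018) proved that no stable tournament solution does better, and characterized the bipartisan set by this property and three further axioms. Brandt (2026) recently removed these axioms. Both papers read their characterizations as answers to Arrow's theorem.

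Arrow's framework, however, does not confine a rule to the majority relation. A rule may use majority margins, the positions of alternatives in individual rankings, or the identities of the voters. To our knowledge, it has been open whether this freedom permits a stable rule that treats voters and alternatives equally and usually selects a bounded number of winners. The local reversal argument of Brandt et al. (2018) rests on a symmetry of random tournaments that random preference profiles lack. Quantitative versions of Arrow's theorem (Kalai, 2002; Friedgut et al., 2011; Mossel, 2012; Keller, 2012) do not apply either. They concern outcomes that are assembled from pairwise decisions, and a stable rule is not determined by its choices from pairs.

In this paper, we show that no such rule exists and determine the right order of magnitude. First, a neutral stable rule with small choice sets must have a powerful voter (Theorem 1). The bound does not depend on the number of voters and requires neither anonymity, monotonicity, nor Pareto optimality. It implies that anonymous rules select $\Omega(\ln m/\ln\ln m)$ of $m$ alternatives as soon as there are polylogarithmically many voters. Second, for anonymous monotonic rules and large electorates, we improve this to $\Omega(\ln m)$ (Theorem 2). Finally, we show that the bipartisan set attains this order (Theorem 3). Within this class, all information beyond the majority relation is worth at most a constant factor in discriminative power.

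## 2 Stable Social Choice Functions

### 2.1 Preliminaries

There are $n$ voters and an infinite universe of alternatives, whose finite non-empty subsets are the *feasible sets*. A *profile* on a feasible set $A$ is a tuple $R=(R_1,\dots,R_n)$ of linear orders on $A$. A *social choice function* (SCF) $S$ assigns a non-empty set $S(R)\subseteq A$ to every profile on every feasible set $A$. When $R$ is understood and $B\subseteq A$, we write $S(B)$ for $S(R|_B)$. Arrow's independence condition is thus part of the definition.

**Definition 1** (Brandt and Harrenstein, 2011)**.** An SCF is *stable* if, for every profile and all feasible subsets $B,B'$ of its alternatives,
$$S(B)\subseteq B'\subseteq B\ \text{ implies }\ S(B')=S(B),\tag{$\widehat\alpha$}$$
$$S(B)=S(B')\ \text{ implies }\ S(B\cup B')=S(B).\tag{$\widehat\gamma$}$$

An SCF is *neutral* if it commutes with bijections between feasible sets, and *anonymous* if it is invariant under permutations of the voters. It is *monotonic* if a chosen alternative stays chosen when a voter moves it up.

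For odd $n$, let $G_{ab}=1$ if a majority prefers $a$ to $b$, let $G_{ba}=-G_{ab}$, and let $G_{aa}=0$. There is a unique probability vector $p$ with $Gp\le0$, and its support is the *bipartisan set* $BP$ (Laffond et al., 1993). This SCF is anonymous, neutral, monotonic, and stable.

We say that a set $X$ *rejects* an alternative $y\notin X$ if $S(X\cup\{y\})=X$.

**Lemma 1.** *Let $S$ be stable, and fix a profile on $A$.*

1. *For $X\subseteq A$, we have $S(A)=X$ if and only if $S(X)=X$ and $X$ rejects every alternative in $A\setminus X$.*
2. *If $S(X)=X$ and $y\notin S(X\cup\{y\})$, then $X$ rejects $y$.*
3. *There are no disjoint feasible sets $X,Y\subseteq A$ each of which rejects every member of the other.*

*Proof.* The two directions of (1) follow from $\widehat\alpha$ and from repeated use of $\widehat\gamma$, and (2) follows from $\widehat\alpha$. In (3), $\widehat\gamma$ would give $X=S(X\cup Y)=Y$. ∎

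Part (3) is also the obstruction used by Brandt et al. (2018) for tournaments.

### 2.2 Random Profiles

Probabilities refer to a uniformly random profile on a set $A$ of $m$ alternatives, the *impartial culture* model. The letters $c$ and $C$ denote positive absolute constants whose values may change between occurrences.

We generate the profile by giving each alternative $a$ an independent uniform *utility vector* $U_a\in[0,1]^n$. Voter $i$ ranks the alternatives by their $i$-th coordinates. Let $S$ be neutral and stable. Given the utilities $U_Y$ of a set $Y$, let $f_Y(u)$ be $0$ if $Y$ rejects a new alternative with utility vector $u$, and $1$ otherwise. Put $\varepsilon_Y=\int f_Y(u)\,du$. We write
$$X=S(A),\qquad f=f_X,\qquad \varepsilon=\varepsilon_X .$$

The next lemma says that $|X|$ and $m\varepsilon$ are of comparable size. Estimates of this kind are familiar from geometric sampling and sample compression (Clarkson and Shor, 1989; Gärtner and Welzl, 2001; Campi and Garatti, 2023).

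**Lemma 2.** *Let $S$ be neutral and stable, and let $K\ge1$.*

1. *If $m\ge6K$, then $\mathbb E[\varepsilon\mathbf 1_{|X|\le K}]\le 3K/m$ and $\mathbb P(|X|\le K,\ m\varepsilon\ge5K)\le4^{-K}$.*
2. *If $0\le t\le m/2$, then $\mathbb P(|X|\ge K,\ m\varepsilon\le t)\le2^{-K}e^{2t}$.*

*Proof.* For a fixed set $Y$ of size $\ell$, let $\pi_\ell(\cdot)=\mathbb P(S(Y)=Y,\ \varepsilon_Y\in\cdot)$. Given $U_Y$, the other alternatives are rejected independently. By Lemma 1(1), the pair $(|X|,\varepsilon)$ has the law
$$\binom m\ell(1-\varepsilon)^{m-\ell}\,\pi_\ell(d\varepsilon).$$
The measure $\pi_\ell$ does not depend on $m$, so we can compare different values of $m$.

For $\ell\le K\le m/6$, we have $\binom m\ell\le3^K\binom{\lfloor m/2\rfloor}{\ell}$. Comparison with $\lfloor m/2\rfloor$ alternatives gives $\mathbb E[e^{m\varepsilon/2}\mathbf 1_{|X|\le K}]\le3^K$. Part (1) follows from $x\le K\ln3+3^{-K}e^{x-1}$ and from Markov's inequality.

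For (2), compare with $2m$ alternatives, using $\binom{2m}\ell\ge2^\ell\binom m\ell$ and $(1-t/m)^m\ge e^{-2t}$. ∎

## 3 Small Choice Sets and Powerful Voters

We measure the power of a voter by how much her ranking alone tells us about the outcome.

**Definition 2.** The *power* of voter $i$ is the total variation distance between the law of $(R_i,S(R))$ and the product of its two marginals.

A dictator has power $1-1/m$. The power of a voter is at most the probability that resampling her ranking changes the outcome. Lower bounds on power therefore also bound the usual notion of influence.

The idea behind our first theorem is as follows. By Lemma 1(3), the winners of two independent elections cannot reject each other. Hence certain utility vectors must often escape rejection. But a set of $K$ winners only sees where a newcomer is ranked relative to its own members, and this reveals the newcomer's utilities with noise. Unless the winners occupy special positions in some voter's ranking, they cannot admit these utility vectors without admitting many others. This contradicts Lemma 2.

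The noise is quantified by an inequality for a single voter, which we then apply to one voter after another. This follows the pattern of hypercontractive arguments (Bonami, 1970; Kahn et al., 1988), with the complication that the winners' utilities are dependent across voters.

A *$K$-step function* is a random function on $[0,1]$ of the form $t\mapsto F(Z(t))$. Here $F\colon\{0,\dots,\ell\}\to[0,\infty)$ is fixed, $1\le\ell\le K$, and $Z(t)$ counts how many of $\ell$ random points lie below $t$. The ordered points must have a density between $1/2$ and $2$ relative to the order statistics of $\ell$ independent uniform points.

**Lemma 3.** *There is a constant $c_0\in(0,1]$ such that the following holds with $q=2+c_0/K$. Let $\varphi\ge0$ be a bounded random function on $[0,1]$, and put $\Lambda(t)=\mathbb E\varphi(t)$ and $\kappa=\|\varphi\|_2$. Let $\mathcal N$ be an event such that $\mathbb E[\kappa\mathbf 1_{\mathcal N}]\ge\mathbb E\kappa/2$ and the law of $\varphi$ given $\mathcal N$ is a mixture of laws of $K$-step functions. Then*
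$$\int_\Omega\Lambda^q\le(\mathbb E\kappa)^q,\qquad\text{where }\ \Omega=\{t:\mathbb E[\varphi(t)\mathbf 1_{\mathcal N}]\ge\Lambda(t)/2\}.$$

For $q=2$ this is just the triangle inequality. The gain in the exponent is proved in Appendix A.1.

**Theorem 1.** *There are constants $c,C>0$ with the following property. Let $S$ be a neutral and stable SCF for any number of voters, let $K\ge2$ be an integer, and let $m\ge K^{CK}$. If $S$ selects at most $K$ of $m$ alternatives with probability at least $1/K$, then some voter has power at least $cK^{-17}$. This remains true if all choice sets of size greater than $K$ are counted as one outcome.*

*Proof.* Let $\mathcal K$ be the event $|X|\le K$, let $\mu$ be Lebesgue measure on $[0,1]^n$, and put
$$g(u)=\mathbb E[\mathbf 1_{\mathcal K}f(u)],\qquad \theta=\frac1{4K^3}.$$
By Lemma 2, $\int g\le3K/m$.

*Step 1: A lower bound on $\mu\{g\ge\theta\}$.* Let $B$ be a second set of $m$ alternatives, disjoint from $A$. With probability at least $K^{-2}$, both $S(A)$ and $S(B)$ have at most $K$ members. By Lemma 1(3), one of these sets fails to reject a member of the other. Symmetry and the independence of $U_A$ and $U_B$ yield
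$$\frac1{2K^2}\le\mathbb E\Big[\mathbf 1_{|S(B)|\le K}\sum_{y\in S(B)}g(U_y)\Big]\le K\theta+m\,\mu\{g\ge\theta\}.$$
Hence
$$\mu\{g\ge\theta\}\ge\theta/m.\tag{1}$$

*Step 2: Exceptional voters.* Suppose that $\mathcal K$ holds, and let $\ell=|X|$. The utilities of voter $i$ for the winners cut $[0,1]$ into gaps of lengths $\Delta_0,\dots,\Delta_\ell$. Let $\omega_i$ consist of $X$, voter $i$'s ranking of $X$, and all other voters' utilities for $X$.

Let $r_j$ be the probability that $X$ rejects a new alternative whose utility for voter $i$ lies in gap $j$ and whose other utilities are uniform. This number depends only on $\omega_i$. By Lemma 1(1), the density of the gaps given $\omega_i$, relative to the gaps of $\ell$ independent uniform points, is proportional to
$$\Big(\sum_j r_j\Delta_j\Big)^{m-\ell}.$$
Call voter $i$ *exceptional* if $\mathcal K$ holds and $\max_jr_j^{\,m-\ell}>2\min_jr_j^{\,m-\ell}$. If $\mathcal K$ holds and $i$ is not exceptional, the density lies between $1/2$ and $2$.

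*Step 3: Some voter is often exceptional.* Let $\tau>0$ be such that each voter is exceptional with probability at most $\tau$. For $u\in[0,1]^n$ and $0\le i\le n$, define
$$\varphi_i=\mathbf 1_{\mathcal K}\Big(\int f(u_1,\dots,u_i,v)\,dv\Big)^{1/2},\qquad \Lambda_i=\mathbb E\varphi_i,\qquad g_i=\mathbb E\varphi_i^2,$$
where the expectations are over $U_A$. Then $\Lambda_n=g$ and $\Lambda_0^2\le g_0\le3K/m$. The average of $g$ over the last $n-i$ coordinates is $g_i$. By Minkowski's inequality, the corresponding average of $g^2$ is at most $\Lambda_i^2$.

Let $T(u)$ be the first $i$ with $\Lambda_i^2<4\tau g_i$, and let $T(u)=\infty$ if there is none. The set $\{T=i\}$ depends only on $u_1,\dots,u_i$, so
$$\int_{T<\infty}g^2\le4\tau\sum_i\int_{T=i}g_i\le4\tau\cdot\frac{3K}m.\tag{2}$$

Now fix $i\ge1$ and $u_1,\dots,u_{i-1}$ with $T>i-1$. Regard $\varphi_i$ as a random function of $u_i$. Its $L^2$ norm is $\varphi_{i-1}$. Let $\mathcal N$ be the event that $\mathcal K$ holds and $i$ is not exceptional. Given any value of $\omega_i$ in $\mathcal N$, the function $\varphi_i$ is a $K$-step function by Step 2. For $j\in\{i-1,i\}$, the Cauchy–Schwarz inequality gives
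$$\mathbb E[\varphi_j\mathbf 1_{\mathcal N^c}]\le\sqrt{\tau g_j}\le\Lambda_j/2\qquad\text{whenever }T>j.$$
Lemma 3 therefore applies and yields $\int\Lambda_i^q\mathbf 1_{T>i}\,du_i\le\Lambda_{i-1}^q$. Iterating over all voters,
$$\int_{T=\infty}g^q\le\Lambda_0^q\le(3K/m)^{q/2}.\tag{3}$$
Combining (1), (2), and (3) by Markov's inequality, we obtain
$$\theta\le12K\theta^{-2}\tau+3K\theta^{-3}(3K/m)^{c_0/(2K)}.$$
If $m\ge K^{CK}$ with $C$ large, the last term is at most $\theta/2$, so $\tau\ge\theta^3/(24K)$. Thus some voter $i$ is exceptional with probability at least $cK^{-10}$.

*Step 4: This voter is powerful.* On $\mathcal K$, let $N_j$ be the number of unchosen alternatives in gap $j$ of voter $i$. For $j\ne k$, put $s=N_j+N_k$ and
$$W_{jk}=\frac{(N_j-N_k)^2-s(s+2)/3}{m^2}.$$
Let $W=\sum_{j<k}W_{jk}$ on $\mathcal K$, and $W=0$ otherwise. Then $W$ is a function of $(R_i,X)$ and $|W|\le K^2$.

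Integrating out the gap lengths shows that, given $\omega_i$, the probability of a vector $(N_0,\dots,N_\ell)$ with sum $m-\ell$ is proportional to $\prod_jr_j^{N_j}$. Condition further on all counts except $N_j$ and $N_k$. If $s=0$, then $W_{jk}=0$. Otherwise $x=(N_j-N_k)/s$ ranges over $s+1$ equally spaced points of $[-1,1]$, with weights proportional to $e^{hx}$, where $h=\frac s2\ln(r_j/r_k)$ may be infinite. Writing $\mathbb E_h$ for this distribution, the conditional mean of $W_{jk}$ is
$$(s/m)^2\,(\mathbb E_hx^2-\mathbb E_0x^2).$$
The quantity $\mathbb E_hx^2=\mathbb E_0[x^2\cosh hx]/\mathbb E_0[\cosh hx]$ is nondecreasing in $|h|$. For $s\ge2$ and $|h|\le1$, expanding $\cosh$ shows that it exceeds $\mathbb E_0x^2$ by at least $h^2\operatorname{Var}_0(x^2)/(2\cosh1)\ge ch^2$. In particular, $\mathbb E[W_{jk}\mid\omega_i]\ge0$ always.

If $i$ is exceptional, take $r_j$ maximal and $r_k$ minimal. Then $N_j$ has conditional mean at least $(m-\ell)/(\ell+1)$. Hence $s\ge(m-\ell)/(2\ell+2)\ge2$ with conditional probability at least $1/(2\ell+2)$, and in that case $h\ge c/K$. It follows that $\mathbb E[W\mid\omega_i]\ge cK^{-5}$. By Step 3, $\mathbb EW\ge cK^{-15}$.

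If $R_i$ is instead drawn independently of $X$, all count vectors are equally likely and $W$ has mean zero. The power of voter $i$ is therefore at least $cK^{-15}/(2K^2)$. The last assertion of the theorem holds because $W$ vanishes outside $\mathcal K$. ∎

A large electorate of equals has no powerful voter, which gives the following bound.

**Corollary 1.** *There is $c>0$ such that the following holds for all sufficiently large $m$ and all $n\ge(\ln m)^{37}$. Every anonymous, neutral, and stable SCF selects more than $K=\lfloor c\ln m/\ln\ln m\rfloor$ alternatives with probability greater than $1-1/K$.*

*Proof.* For small $c$ we have $m\ge K^{CK}$. Let $X'$ be the outcome after all choice sets larger than $K$ are merged. It takes at most $(m+1)^K$ values. Since the voters are independent, the mutual informations $I(R_i;X')$ sum to at most $K\ln(m+1)$. By anonymity they are all equal. If the claim failed, Theorem 1 and Pinsker's inequality would give $n\le CK^{35}\ln(m+1)$, a contradiction. ∎

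**Remark 1.** The proof of Corollary 1 only needs invariance under a transitive group of permutations of the voters. It therefore also covers rules based on symmetric districts.

**Remark 2.** Neutrality cannot be omitted from Theorem 1. Choosing the first feasible alternative in a fixed order is stable and gives no voter any power. Some lower bound on $n$ is needed in Corollary 1, because choosing all alternatives that some voter ranks first is anonymous, neutral, monotonic, and stable, and yields at most $n$ winners.

## 4 Most Discriminating Stable Social Choice Functions

We say that a statement holds in *almost all profiles of a large electorate* if, for every $\delta>0$, it has probability at least $1-\delta$ whenever $m\ge m_0(\delta)$ and $n\ge n_0(m,\delta)$. The thresholds below never depend on the SCF.

Let $\Phi$ be the standard normal distribution function. For $r,d\ge0$ and $z\ge1$,
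$$\Phi(-r-d)\le e^{-rd-d^2/2}\,\Phi(-r)\qquad\text{and}\qquad\Phi(-z+d)\le e^{2zd}\,\Phi(-z).\tag{4}$$
The first bound follows by translating the density. The second holds because the normal hazard rate is at most $2z$ on $(-\infty,z]$.

### 4.1 A Logarithmic Lower Bound

We will take a small choice set and a copy of it, and construct a profile in which each rejects every member of the other. The idea of using two copies is due to Brandt et al. (2018), and Brandt (2026, Lemma 5) expresses the obstruction for tournaments in terms of the rows and columns of a matrix. Our matrix consists of majority margins. The first lemma allows us to disregard all other features of the profile.

For anonymous SCFs, a profile on $B$ can be identified with the vector that counts the voters holding each order. A sequence of profiles with $n\to\infty$ is *balanced* if every order is held by $(1+o(1))\,n/|B|!$ voters.

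**Lemma 4.** *Let $\mathcal F$ be a family of non-empty subsets of a feasible set $B$ that is closed under taking non-empty subsets. Let $P_D$, for $D\in\mathcal F$, be balanced sequences of profiles with $P_D|_{D'}=P_{D'}$ whenever $D'\subseteq D$. Then, for large $n$, some profile on $B$ restricts to $P_D$ for all $D\in\mathcal F$.*

*Proof.* Start with any balanced sequence $Q$ on $B$, and treat the sets $D\in\mathcal F$ in order of increasing size. When $D$ is reached, the integer vector $P_D-Q|_D$ has entries $o(n)$ and restricts to zero on every proper subset of $D$. Extend each order on $D$ by appending $B\setminus D$ in a fixed order, and add the resulting vector to $Q$.

This makes $Q|_D=P_D$. It does not change the restriction to any set $D'\not\supseteq D$, since the order induced on $D'$ depends only on the order on $D\cap D'$. After finitely many steps, all restrictions are correct. Each count has changed by $o(n)$ and is therefore still nonnegative. ∎

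The decomposition behind this proof is known from the statistics of incomplete rankings (Clémençon et al., 2014).

Call $E\subseteq\mathbb R^\ell$ a *down-set* if $v\in E$ and $w\le v$ imply $w\in E$. We write $\mathbf 1$ for the all-ones vector.

**Lemma 5.** *There is a constant $L\ge1$ with the following property. Let $1\le\ell\le K$ and $z\ge L\sqrt K$, and let $a\in\mathbb R^\ell$ satisfy $\sum_x(a_x-z)_+^2\le1$. Let $E\subseteq\mathbb R^\ell$ be a Borel down-set with*
$$\mathbb P(\xi\mathbf 1-a+\eta\notin E)\le6\,\Phi(-z),$$
*where $\xi\in\mathbb R$ and $\eta\in\mathbb R^\ell$ are independent and standard normal. Then there is an $\ell\times\ell$ matrix $M$ such that all rows of $M$ and all rows of $-M^{\mathsf T}$ lie in $E$.*

*Proof.* The probability $\mathbb P(r\mathbf 1-a+\eta\notin E)$ is nondecreasing in $r$, so it is at most $6\Phi(-z)/\Phi(-r)$. For $r=z-d$ with $0\le d\le z$, this is at most $6e^{-zd/2}$ by (4). Translating $\eta$ by a vector $v$ multiplies its density by a factor of $L^2$ norm $e^{\|v\|_2^2/2}$. By the Cauchy–Schwarz inequality,
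$$\mathbb P\big((z-d)\mathbf 1-a+v+\eta\notin E\big)\le Ce^{-zd/4}\qquad\text{if }\|v\|_2\le3.\tag{5}$$

We start from a random matrix and repeatedly lower the alternatives that are not yet rejected. For $h\in\mathbb N_0^\ell$, put
$$w(h)_x=\min(a_x,z)-2^{h_x}/\sqrt K.$$
Let $\Gamma$ have independent standard normal entries, and consider the matrices
$$M_{yx}=w(h)_y-w(h')_x+\Gamma_{yx}.$$
Let $J(h')_y$ be the least $i\ge0$, possibly infinite, such that
$$(z-2^i/\sqrt K)\mathbf 1-w(h')+\Gamma_{y\cdot}\in E.$$
Define $J'$ in the same way with $-\Gamma^{\mathsf T}$ in place of $\Gamma$. Since $E$ is a down-set, both maps are order-preserving, and $M$ has the required property if $h=J(h')$ and $h'=J'(h)$.

Consider the finite set
$$\mathcal P=\big\{h:\ |\{x:h_x\ge i\}|\le K8^{-i}\text{ for all }i\ge0\big\}.$$
We claim that $J(\mathcal P)\subseteq\mathcal P$ with probability greater than $1/2$. The same then holds for $J'$, so some $\Gamma$ has both properties. For this $\Gamma$, the iteration $(h,h')\mapsto(J(h'),J'(h))$ started at $(0,0)$ is nondecreasing and stays in $\mathcal P^2$. It therefore reaches a fixed point, which proves the lemma.

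To prove the claim, suppose that $h\in\mathcal P$ and $J(h)\notin\mathcal P$. Let $i+1\ge1$ be the least index at which $J(h)$ violates the defining inequality. Then at least $s_i=\lfloor K8^{-i-1}\rfloor+1$ rows $y$ have $J(h)_y>i$, and minimality gives $8^i\le K$. Define
$$v_x=(a_x-z)_++\mathbf 1_{h_x\ge i}\,2^{h_x}/\sqrt K.$$
We have $\|v\|_2\le1+(\sum_{j\ge0}4^j8^{-j})^{1/2}\le3$ and $-w(h)\le-a+v+(2^{i-1}/\sqrt K)\mathbf 1$. Each of these rows therefore satisfies
$$(z-2^{i-1}/\sqrt K)\mathbf 1-a+v+\Gamma_{y\cdot}\notin E.$$
For fixed $i$ and $v$, these events are independent across rows. Since $2^{i-1}/\sqrt K\le1\le z$, each has probability at most $\pi_i=C\exp(-L2^i/8)$ by (5).

The vector $v$ is determined by the sets $\{x:h_x\ge j\}$ for $j\ge i$. It can thus take at most
$$\prod_{j\ge i}(e8^j)^{K8^{-j}}\le e^{C(i+1)s_i}$$
values. There are at most $(e8^{i+1})^{s_i}$ ways to choose $s_i$ rows. The failure probability is consequently at most $\sum_{i\ge0}(e^{C(i+1)}\pi_i)^{s_i}$, which is less than $1/2$ when $L$ is large. ∎

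**Theorem 2.** *There is $c>0$ such that every anonymous, neutral, monotonic, and stable SCF selects more than $c\ln m$ alternatives in almost all profiles of a large electorate.*

*Proof.* Let $c=1/(4L^2)$ and $K=\lfloor c\ln m\rfloor$, and define $z$ by $m\Phi(-z)=K$. Then $z^2=(2+o(1))\ln m$, so $z\ge L\sqrt K$ for large $m$. Fix $\delta>0$ and a sufficiently large $m$. Suppose that, for infinitely many $n$, some SCF with the four properties satisfies $\mathbb P(|X|\le K)>\delta$.

*Choosing a set of winners.* Put $\xi_x=\sqrt{3/n}\,\sum_i(2U_{x,i}-1)$ for $x\in A$. As $n\to\infty$, these variables converge to independent standard normals. In this limit, (4) shows that $\sum_{x\in A}(\xi_x-z)_+^2$ has mean at most $2K/z^2\le1/2$ and variance at most $24K/z^4$, which is small for large $m$.

By Chebyshev's inequality, Lemma 2(1), and the law of large numbers, we can therefore fix utilities $U_A$ for infinitely many $n$ such that:

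- $|X|\le K$ and $\varepsilon\le5K/m$;
- the vector $a=(\xi_x)_{x\in X}$ satisfies $\sum_x(a_x-z)_+^2\le1$;
- the empirical distribution of the $n$ points $(U_{x,i})_{x\in A}$ converges weakly to the uniform distribution on $[0,1]^A$.

After passing to a subsequence, $X$ does not depend on $n$.

*The margins of rejected alternatives.* Add an alternative $y$ with a uniform utility vector. Let $V_x$ be its majority margin over $x\in X$, divided by $\sqrt{n/3}$. The vector $V$ has mean $-a$, and
$$\operatorname{Cov}(V_x,V_{x'})=\frac3n\sum_i\Big(1-2|U_{x,i}-U_{x',i}|-(1-2U_{x,i})(1-2U_{x',i})\Big).$$
This converges to $2$ if $x=x'$ and to $1$ otherwise. By the central limit theorem, $V+a$ converges in law to $\xi\mathbf 1+\eta$, in the notation of Lemma 5.

Moreover, there are numbers $\gamma_n\to0$ such that, with probability $1-o(1)$, every order on $X\cup\{y\}$ has frequency within $\gamma_n$ of $1/(|X|+1)!$. Consider all profiles on $X\cup\{y\}$ that extend $R|_X$, satisfy this frequency condition, and in which $X$ rejects $y$. Let $E$ be the down-set generated by their normalized margin vectors. Then $\mathbb P(V\notin E)\le5K/m+o(1)$.

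We can couple $V+a$ with its limit so that $\xi\mathbf 1+\eta-o(1)\mathbf 1\le V+a$ with probability $1-o(1)$. A translation by $o(1)\mathbf 1$ changes the Gaussian law by $o(1)$ in total variation. As $E$ is a down-set, it follows that
$$\mathbb P(\xi\mathbf 1-a+\eta\notin E)\le6K/m=6\,\Phi(-z)$$
for large $n$. Lemma 5 now provides a matrix $M$.

*Mutual rejection.* Let $Y$ be a disjoint copy of $X$ that carries a copy of $R|_X$. Index the rows of $M$ by $Y$ and its columns by $X$. By the definition of $E$ and neutrality, there are balanced profiles with the following properties.

- For each $y\in Y$, a profile $P_y$ on $X\cup\{y\}$ extends the profile on $X$. In it, $X$ rejects $y$, and the normalized margin of $y$ over each $x$ is at least $M_{yx}$.
- For each $x\in X$, a profile $P_x$ on $Y\cup\{x\}$ extends the profile on $Y$. In it, $Y$ rejects $x$, and the normalized margin of each $y$ over $x$ is at most $M_{yx}$.

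The margin of $y$ over $x$ in $P_y$ exceeds that in $P_x$ by a nonnegative even number of size $o(n)$. In $P_y$, a positive fraction of the voters rank $y$ immediately above $x$. Swapping the two alternatives for $o(n)$ of these voters makes the margins equal and changes no other comparison. Do this for every pair $(x,y)$. The profiles stay balanced, and $X$ still rejects each $y$ by monotonicity and Lemma 1(2).

All these profiles now agree on their overlaps, which are $X$, $Y$, and the pairs $\{x,y\}$. Lemma 4 combines them into one profile on $X\cup Y$. By anonymity, $X$ and $Y$ reject each other's members in this profile, contradicting Lemma 1(3). ∎

### 4.2 The Bipartisan Set

The bipartisan set contains half of the alternatives of a uniformly random tournament on average, but simulations with random preferences produce much smaller sets (Brandt and Seedig, 2016). We show that it matches Theorem 2.

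After division by $\sqrt{n/3}$, each majority margin has variance $3$. The margins of $a$ over two different alternatives have covariance $1$, and margins of disjoint pairs are independent. For fixed $m$ and odd $n\to\infty$, the matrix $G$ therefore converges in law to
$$G_{ab}=\operatorname{sgn}(\xi_a-\xi_b+\eta_{ab}),\tag{6}$$
where the variables $\xi_a$ and $\eta_{ab}=-\eta_{ba}$ are otherwise independent standard normals (cf. Niemi and Weisberg, 1968). Given $\xi$, the edges are independent and $G_{ab}$ has mean $\beta(\xi_a-\xi_b)$, where $\beta=2\Phi-1$. The function $\beta$ is odd, increasing, and $1$-Lipschitz, and $\beta(t)\ge\min(t,1)/2$ for $t\ge0$.

The following lemma, proved in Appendix A.2, says that the optimal strategy is well spread and is concentrated on alternatives with large $\xi$.

**Lemma 6.** *There are positive integers $C_0,C_1$ with the following property. Let $K=\lceil C_0\ln m\rceil$, let $m\Phi(-z)=K$, and put $d_x=\min\{1,(z-\xi_x)_+\}$. In model (6), with probability tending to $1$ as $m\to\infty$, the probability vector $p$ with $Gp\le0$ satisfies*
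$$\|p\|_2+\langle d,p\rangle\le C_1/z.$$

**Theorem 3.** *There is $C$ such that $BP$ selects at most $C\ln m$ alternatives in almost all profiles of a large odd electorate.*

*Proof.* It suffices to work in model (6). Let $\varepsilon$ be the conditional probability that $X=BP(A)$ does not reject a new alternative $y$. Lemma 2 holds in this model with the same proof, because rejections by a set $Y$ are independent given $(\xi_x)_{x\in Y}$ and the tournament on $Y$. We show that the conclusion of Lemma 6 implies $m\varepsilon\le t$ for some $t=CK$. Lemma 2(2) then gives $\mathbb P(|X|\ge4t)\le2^{-4t}e^{2t}+o(1)=o(1)$, as required.

If $\sum_xp_xG_{yx}\le0$, then $p$ remains optimal after $y$ is added, and $y$ is rejected. Write $\xi_y=z-D$. For $D\ge0$, we have $\beta(\xi_y-\xi_x)\le2d_x-\beta(D)$. This follows from the Lipschitz property if $d_x<1$ and is trivial if $d_x=1$. For $D\ge8C_1/z$, the sum $\sum_xp_xG_{yx}$ thus has mean at most $-\min(D,1)/4$. By Hoeffding's inequality, it is positive with probability at most
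$$\exp\big(-z^2\min(D,1)^2/(32C_1^2)\big).\tag{7}$$

For large $D$ we need a better bound. Call $x$ *light* if $d_x<1$ and $p_x\le8C_1^2/z^2$. By Lemma 6, the other alternatives have total weight at most $C_1/z+1/8\le1/4$. To escape rejection, $y$ must beat light alternatives of total weight at least $1/4$. If $D\ge D_0$, it beats each of them independently with probability at most $\Phi(1-D_0)$. Chernoff's bound limits the probability of escaping rejection to
$$\big(4e\,\Phi(1-D_0)\big)^{z^2/(32C_1^2)}\le e^{-z^2}\le1/m$$
for a sufficiently large constant $D_0\ge1$.

Finally, split the range $8C_1/z\le D<D_0$ into intervals of length $1/z$. By (4) and (7),
$$m\varepsilon\le Ke^{16C_1}+K\sum_{j\ge0}\exp\Big(2(j+1)-\frac{j^2}{32C_1^2D_0^2}\Big)+1\le CK.\qquad∎$$

Theorems 2 and 3 together give our main conclusion about the bipartisan set.

**Corollary 2.** *There is a constant $C$ such that every anonymous, neutral, monotonic, and stable SCF $S$ satisfies*
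$$|BP(R)|\le C\,|S(R)|$$
*in almost all profiles $R$ of a large odd electorate. Moreover, $|BP(R)|=\Theta(\ln m)$ in almost all such profiles.*

**Remark 3.** The condition $m\ge K^{CK}$ in Theorem 1 is close to necessary. By Theorem 3, $BP$ usually selects at most $K$ of $\lfloor e^{cK}\rfloor$ alternatives. Yet the power of each of its voters tends to zero as $n\to\infty$, by the entropy argument in Corollary 1.

**Remark 4.** We do not know whether monotonicity is needed in Theorem 2. By Corollary 1, giving it up can save at most a factor of order $\ln\ln m$. We have also not determined the best constant in Corollary 2. Our lower bounds immediately carry over to the average size of the choice set, whereas Theorem 3 concerns only its typical size.

## A Appendix

### A.1 Proof of Lemma 3

In this subsection, integrals and norms are taken on $[0,1]$, and $\|\cdot\|$ is the $L^2$ norm. Put $\rho(t)=t(1-t)$. For a polynomial $b$, let
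$$\mathcal E(b)=\int\rho\,b'^2\qquad\text{and}\qquad\operatorname{Var}(b^2)=\int(b^2-\|b\|^2)^2.$$
We begin with an inequality of Ladyzhenskaya type. It is essential that its constant is smaller than $4$.

**Lemma 7.** *Every polynomial $b$ satisfies $\operatorname{Var}(b^2)\le\frac{48}{13}\|b\|^2\,\mathcal E(b)$.*

*Proof.* Assume that $\|b\|=1$. The polynomial $Q(t)=\int_0^t(b^2-1)$ vanishes at $0$ and $1$ and satisfies $-t\le Q(t)\le1-t$. Put
$$r=Q/\sqrt\rho,\qquad I=\int r^2/\rho,\qquad J=\int\rho\,r'^2.$$
Expanding and integrating by parts gives $\operatorname{Var}(b^2)=\int Q'^2=J+I/4$.

We bound $\int b^2r^2$ in two ways. Since $r$ vanishes at both ends,
$$\int b^2r^2\le\sup r^2\le\int|rr'|\le\sqrt{IJ}\le\tfrac32J+\tfrac16I.$$
On the other hand, integration by parts gives
$$\int b^2r^2=\int(1+Q')\frac{Q^2}\rho=\int\frac{r^2}\rho\Big(\rho+\frac{(1-2t)Q}3\Big)\le\tfrac13I.$$
Here the bracket is at most $(1-t^2)/3$ for $t\le1/2$, and the case $t\ge1/2$ is symmetric.

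Averaging the two bounds with weights $8/13$ and $5/13$ yields $\int b^2r^2\le\frac{12}{13}\operatorname{Var}(b^2)$. The claim now follows from
$$\operatorname{Var}(b^2)=-2\int bb'Q\le2\,\mathcal E(b)^{1/2}\Big(\int b^2r^2\Big)^{1/2}.\qquad∎$$

Next we show that a step function on uniform points cannot stay close to a fixed direction unless it is nearly constant. The argument is of Cramér–Rao type.

**Lemma 8.** *Let $F\colon\{0,\dots,\ell\}\to[0,\infty)$ have mean square $1$. Let $\varphi(t)=F(Z(t))$, where $Z(t)$ counts the points below $t$ among independent uniform points $V_1,\dots,V_\ell$. Put $\kappa=\|\varphi\|$, $\bar\kappa=\mathbb E\kappa$, and $b=\mathbb E\varphi$. Then $2^{-1/2}\le\bar\kappa\le1$, and every $\psi\in L^2$ satisfies*
$$\operatorname{Var}(\psi)+\int(b-1)_+^4\le C\ell\,D(\psi),\qquad\text{where }\ D(\psi)=\mathbb E\frac{\|\varphi-\kappa\psi\|^2}\kappa .$$

*Proof.* In terms of the gaps, $\kappa^2=\sum_jF(j)^2\Delta_j$. Since $\mathbb E\Delta_j=1/(\ell+1)$ and $\mathbb E\Delta_j\Delta_k\le2/(\ell+1)^2$, we have $\mathbb E\kappa^2=1$ and $\mathbb E\kappa^4\le2$. Hölder's inequality gives the bounds on $\bar\kappa$, and $0<\|b\|\le\bar\kappa$. Completing the square,
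$$D(\psi)=D_0+\bar\kappa\,\|\psi-b/\bar\kappa\|^2,\qquad\text{where }D_0=D(b/\bar\kappa).\tag{8}$$

We first prove that $\mathcal E(b)\le C\ell D_0$. The function $b$ is a Bernstein polynomial. With $k_v(t)=(\mathbf 1_{v<t}-t)\,b'(t)$, direct calculation gives
$$\mathbb E[\varphi\mid V_j]=b+\frac{k_{V_j}}\ell,\qquad\int\|k_v\|^2dv=\mathcal E(b),\qquad\langle k_v,b\rangle=\frac{\|b\|^2-b(v)^2}2.$$
Let $\Pi$ be the orthogonal projection onto $b^\perp$, and let $s=\Pi\sum_jk_{V_j}$. These identities and Lemma 7 imply
$$\mathbb E\langle\varphi-\kappa b/\bar\kappa,\,s\rangle=\int\|\Pi k_v\|^2dv=\mathcal E(b)-\frac{\operatorname{Var}(b^2)}{4\|b\|^2}\ge\frac{\mathcal E(b)}{13}.$$
By the Cauchy–Schwarz inequality,
$$\frac{\mathcal E(b)^2}{169}\le D_0\,\mathbb E[\kappa\|s\|^2]\le D_0\int b'(t)^2\,\mathbb E\big[\kappa\,(Z(t)-\ell t)^2\big]\,dt.\tag{9}$$

It remains to bound the last expectation by $C\ell\rho(t)$. Since $Z(t)$ has variance $\ell\rho(t)$, another application of Cauchy–Schwarz reduces this to the same bound with $\kappa^2$ in place of $\kappa$. By symmetry, let $t\le1/2$.

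Add an independent uniform point $V_0$, so that $\kappa^2$ is the average of $F(Z(V_0))^2$ over $V_0$. Let $Z^+$ be the number of all $\ell+1$ points below $t$. The rank $Z(V_0)$ is uniform and independent of $Z^+$. Bound $|Z(t)-\ell t|$ by $|Z^+-(\ell+1)t|+1$ if $\ell t\ge1$, and by $Z^++\ell t$ otherwise. In both cases the bound depends only on $Z^+$ and has second moment at most $C\ell t$. This gives the required estimate, and (9) yields $\mathcal E(b)\le C\ell D_0$.

Finally, $b\ge0$ and $\|b\|\le1$ imply
$$\operatorname{Var}(b)\le\int(b-\|b\|)^2\le\frac{\operatorname{Var}(b^2)}{\|b\|^2}\qquad\text{and}\qquad\int(b-1)_+^4\le\operatorname{Var}(b^2).$$
Both quantities are at most $4\mathcal E(b)$ by Lemma 7. Together with (8), this proves the lemma. ∎

*Proof of Lemma 3.* The case $\mathbb E\kappa=0$ is trivial, so we may scale to $\mathbb E\kappa=1$. With the convention $0/0=0$, put
$$v=\mathbb E\frac{\|\varphi-\kappa\Lambda\|^2}\kappa=1-\|\Lambda\|^2 .$$

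For each component of the mixture, let $\lambda$ be the root mean square of its function $F$. By Lemma 8 and the bounds on the density, the mean of $\kappa$ in this component lies between $\lambda/3$ and $2\lambda$. Thus $w=\mathbb E[\lambda\mathbf 1_{\mathcal N}]$ lies in $[1/4,3]$.

Let $\mathbb E^*$ average over the components with weight $\lambda\mathbf 1_{\mathcal N}/w$. For each component with $\lambda>0$, let $b$ and $D$ be as in Lemma 8 for $F/\lambda$. The bounds on the density give
$$v\ge\tfrac w2\,\mathbb E^*D(\Lambda),\qquad\text{and}\qquad\Lambda\le4w\,\mathbb E^*b\le12\,\mathbb E^*b\ \text{ on }\Omega.$$
By Lemma 8 and Jensen's inequality,
$$\operatorname{Var}(\Lambda)+\int_\Omega(\Lambda-12)_+^4\le CKv.$$
Also $(1-\int\Lambda)^2\le1-(\int\Lambda)^2=v+\operatorname{Var}(\Lambda)$, so $\|\Lambda-1\|^2\le CKv$.

For $2\le q\le3$ and $x\ge0$, let $h(x)=x^q-1-\frac q2(x^2-1)$. Then $h(1)=0$ and
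$$|h'(x)|=qx\,|x^{q-2}-1|\le3(q-2)\max(1,x)\,|x-1|.$$
Consequently $h(x)\le C(q-2)\big((x-1)^2+(x-12)_+^4\big)$.

Let $\Omega'=\Omega\cup\{\Lambda\le1\}$. Outside $\Omega'$, the function $1+\frac q2(\Lambda^2-1)$ is positive. Therefore
$$\int_\Omega\Lambda^q\le\int_{\Omega'}\Lambda^q\le\int_0^1\Big(1+\frac q2(\Lambda^2-1)\Big)+\int_{\Omega'}h(\Lambda)\le1-v+C(q-2)Kv.$$
This is at most $1$ if $q=2+c_0/K$ with $c_0$ small. ∎

### A.2 Proof of Lemma 6

We use three standard results.

**(F1)** For independent bounded random vectors $W_y$, independent uniform signs $\sigma_y$, and $p$ ranging over a bounded set,
$$\mathbb E\sup_p\sum_y\big(\mathbb E\langle W_y,p\rangle_+-\langle W_y,p\rangle_+\big)\le2\,\mathbb E\sup_p\Big\langle\sum_y\sigma_yW_y,\,p\Big\rangle.$$
This is symmetrization followed by contraction (Ledoux and Talagrand, 1991).

**(F2)** Let $Z=\sup_s\sum_ys_y(W_y)$ over a countable family, where the $W_y$ are independent. Suppose that all summands are centered and at most $u$ in absolute value, and that every sum has variance at most $v$. Then $\operatorname{Var}Z\le v+2u\,\mathbb EZ$ (Klein and Rio, 2005).

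**(F3)** A $k\times k$ matrix with independent centered entries in $[-2,2]$ has operator norm at most $C\sqrt k$ with probability tending to $1$ (Vershynin, 2018, Theorem 4.4.5). Splitting into triangles gives the same for skew-symmetric matrices.

We choose, in this order, a small constant $\alpha>0$, a large integer $B$, the integer $C_0=\lceil12B/\alpha^2\rceil$, and a large constant $L$. Note that $z^2\le2\ln m$ and $z^2=(2+o(1))\ln m$.

Put $e_x=(\xi_x-z)_+$ and $H=\{y:\xi_y\ge z\}$. By (4) and the inequalities of Markov and Chebyshev, the following hold with probability tending to $1$:
$$|H|\ge\frac K2,\qquad\max_xe_x\le1,\qquad\sum_x\exp(-z^2d_x^2)\le CK,\qquad\sum_x(e_x-L/z)_+^2\le\alpha^2.\tag{10}$$
Indeed, the first sum has independent terms in $[0,1]$ and mean at most $K\sum_{j\ge0}e^{2(j+1)-j^2}+me^{-z^2}$. The second has mean at most $2Ke^{-L}/z^2$ and variance $O(K/z^4)$. From now on we condition on a vector $\xi$ satisfying (10).

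Partition $H$ into $B$ blocks, each of size at least $K/(3B)\ge2z^2/\alpha^2$. For a block $I$, let $G^I$ consist of the rows of $G$ indexed by $I$, with the entries in the columns of $I$ replaced by their means. The rows of $G^I$ are independent. For any vector $p\ge0$, let $p_I$ be its restriction to $I$, and put
$$\Psi_I(p)=\frac1{|I|}\sum_{y\in I}\big((G^Ip)_y\big)_+,\qquad N(p)=\|p\|_2+\langle d,p\rangle .$$

*The mean of $\Psi_I$.* For $y\in I$, the mean of $(G^Ip)_y$ is at least $\frac12\langle d,p\rangle-\langle e,p\rangle$. If $x\notin I$ and $d_x<1$, then $|\xi_y-\xi_x|\le2$, so $G_{yx}$ has variance at least $c$.

Comparing second and fourth moments of the contribution of these columns, and using Jensen's inequality for the other columns, we find that the mean absolute deviation of $(G^Ip)_y$ is at least
$$c\Big(\sum_{x\notin I,\ d_x<1}p_x^2\Big)^{1/2}\ge c\big(\|p\|_2-\|p_I\|_2-\langle d,p\rangle\big).$$
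For a centered variable $Y$ and $t\ge0$, we have $\mathbb E(t+Y)_+\ge\max(t,\mathbb E|Y|/2)$. Hence there is an absolute constant $c_1>0$, independent of $\alpha$, $B$, and $L$, such that
$$\mathbb E\Psi_I(p)\ge c_1\big(N(p)-\|p_I\|_2\big)-\langle e,p\rangle.\tag{11}$$

*Uniform deviations.* Let $Z$ be the supremum of $\mathbb E\Psi_I(p)-\Psi_I(p)$ over all $p\ge0$ with $N(p)+L\|p\|_1/z\le1$. Put $\zeta_x=|I|^{-1}\sum_{y\in I}\sigma_yG^I_{yx}$ and $t_x=\alpha(d_x+L/z)$. Every such $p$ satisfies
$$\langle\zeta,p\rangle\le\alpha+\|(\zeta-t)_+\|_2 .$$
Hoeffding's inequality and (10) give
$$\mathbb E\|(\zeta-t)_+\|_2^2\le\frac2{|I|}\sum_x\exp\Big(-\frac{|I|t_x^2}2\Big)\le\frac{2e^{-L^2}}{|I|}\sum_x\exp(-z^2d_x^2)\le\alpha^2$$
when $L$ is large. By (F1), $\mathbb EZ\le4\alpha$.

By continuity, the supremum may be restricted to a countable dense set. We can then apply (F2) with $v=1/|I|$ and $u=z/(L|I|)$, both of which tend to zero. With probability tending to $1$, all $B$ blocks and all $p\ge0$ therefore satisfy, by homogeneity,
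$$\mathbb E\Psi_I(p)\le\Psi_I(p)+5\alpha\big(N(p)+L\|p\|_1/z\big).\tag{12}$$

*The optimal strategy.* Now let $p$ be the probability vector with $Gp\le0$. Choose a block with $\|p_I\|_2\le\|p\|_2/\sqrt B$. The matrix $G^I$ differs from the corresponding rows of $G$ only by the centered $I\times I$ submatrix. By (F3), applied to all blocks, $\Psi_I(p)\le C\|p_I\|_2$ with probability tending to $1$. By (10), $\langle e,p\rangle\le L/z+\alpha\|p\|_2$. Substituting these bounds into (11) and (12), we obtain
$$c_1N(p)\le\Big(\frac{C+c_1}{\sqrt B}+6\alpha\Big)N(p)+\frac{(1+5\alpha)L}z.$$
For $\alpha=c_1/24$ and $B$ large, the coefficient in parentheses is at most $c_1/2$. Hence $N(p)\le C_1/z$. ∎
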